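\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\mathfrak{Re}}
\renewcommand{\Im}{\mathfrak{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}


\begin{document}
\title[The exact rate for mesoscopic fluctuations]{The exact rate of convergence for the mesoscopic fluctuations of the zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

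\begin{abstract}
We find the order of the error in Bourgade's multidimensional central limit theorem for $\log\zeta$. For twice differentiable functions of the arguments it is exactly $1/\log\log T$. For the complex logarithms there is one more term, which vanishes on the Riemann hypothesis. For Lipschitz functions and convex sets the order is exactly $1/\sqrt{\log\log T}$.

The upper bounds come from a weighted second order comparison with a Gaussian vector, uniform in the abscissas and in shifts up to $T/2$. It also gives joint local limit theorems and joint tail asymptotics.
\end{abstract}

\maketitle

\begin{rem}
Throughout, $T$ is large and $\tau$ is uniform on $[T,2T]$. Non-trivial zeros are written $\rho=\beta+\ii\gamma$ and counted with multiplicity. We identify $\CC^\ell$ with $\RR^{2\ell}$, and $a\asymp b$ means $a\ll b\ll a$.

A proof of the Riemann hypothesis (RH) was announced in November 2026, see \cite[\S5.4]{Jiang}. We do not use it, but we indicate the terms which RH removes.
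\end{rem}

\section{Introduction}

\subsection{Main result}

Let $h_1,\dots,h_\ell$ be bounded real functions of $T$ such that, for $i\neq j$,
\begin{equation}\label{eq:shifts}
|h_i-h_j|\asymp(\log T)^{-c_{i,j}},\qquad 0\le c_{i,j}<1 .
\end{equation}
Extending Selberg's central limit theorem, Bourgade \cite[Theorem 1.1]{Bourgade} proved that
$$
Y_T=\frac1{\sqrt{\log\log T}}\Big(\log\zeta\big(\tfrac12+\ii\tau+\ii h_j\big)\Big)_{1\le j\le\ell}
$$
converges in law to a centered complex Gaussian vector $Y$, with variances $1$ and covariances $c_{i,j}$. His theorem also covers points to the right of the critical line. (He samples the height in $(0,T)$; a dyadic decomposition leads from our convention to his.)

The speed of this convergence has been studied since. For the real part at one point, Tsang \cite{Tsang} had obtained $O((\log\log\log T)^2/\sqrt{\log\log T})$ in the Kolmogorov distance. Roberts \cite{Roberts} gave this rate for two points in the bounded Lipschitz distance, and in \cite{RobertsRH} he lowered the numerator to $\sqrt{\log\log\log\log T}$ on RH. Hsu and Wong \cite{HW}, who question one step of \cite{Roberts}, obtained a negative power of $\log\log\log T$ for general $\ell$.

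These bounds all exceed $(\log\log T)^{-1/2}$, which is the normalized size of the error made when $\log\zeta$ is replaced by a sum over primes. We show that this is the true rate for Lipschitz functions, and that one more derivative squares it. For $m=1,2$, let $d_m(U,U')$ be the supremum of $|\E f(U)-\E f(U')|$ over real $f\in C^m$ whose derivatives of orders $1,\dots,m$ have norm at most $1$. Let $d_{\rm c}$ be the same supremum over indicators of convex sets. Put
$$
m_T=\frac1T\sum_{T<\gamma\le 2T}\big(\beta-\tfrac12\big)_+ ,
$$
which is bounded by Selberg's density theorem, and is zero on RH.

\begin{thm}\label{thm:rate}
Let $\ell\ge2$ and assume \eqref{eq:shifts}. Then
\begin{gather*}
d_2(\Im Y_T,\Im Y)\asymp\frac1{\log\log T},\qquad
d_2(Y_T,Y)\asymp\frac1{\log\log T}+\frac{m_T}{\sqrt{\log\log T}},\\
d_1(Y_T,Y)\asymp d_{\rm c}(Y_T,Y)\asymp\frac1{\sqrt{\log\log T}} .
\end{gather*}
Apart from the term in $m_T$, the lower bounds remain true if $Y$ is replaced by any Gaussian vector depending on $T$.
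\end{thm}

Behind the upper bounds is an inequality which needs no condition like \eqref{eq:shifts}. Take any points $s_j=\sigma_j+\ii h_j$ with $\frac12\le\sigma_j\le1$ and $|h_j|\le T/2$, and put
$$
\epsilon=\min_j\sigma_j-\tfrac12,\qquad X=\big(\log\zeta(s_j+\ii\tau)\big)_{1\le j\le\ell}.
$$
Let $G$ be any centered complex Gaussian vector with
\begin{equation}\label{eq:cov}
\E(G_i\overline{G_j})=\sum_{p\le T}p^{-s_i-\overline{s_j}}+O(1).
\end{equation}
By the prime number theorem, for bounded $z$ with $\Re z\ge0$,
\begin{equation}\label{eq:pnt}
\sum_{p\le T}p^{-1-z}=-\log\big(|z|+1/\log T\big)+O(1).
\end{equation}
Since $\log|\zeta|$ is very negative near zeros, we use an asymmetric gauge. For real $a,b$ let
$$
[a+\ii b]=|b|+a_++\min(a_-,\sqrt{a_-}),
$$
and for $u\in\CC^\ell$ let $[u]=\sum_j[u_j]$. This is subadditive, and $[u]\le\sqrt{2\ell}\,|u|$.

\begin{thm}\label{thm:main}
For each $\ell\ge1$ there is $c>0$ with the following property. Let $w:\CC^\ell\to(0,\infty)$ and $F\in C^2(\CC^\ell,\RR)$ satisfy
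\begin{equation}\label{eq:weight}
w(z+u)\le e^{c[u]}w(z),\qquad \|\nabla^2F(z)\|\le w(z)\qquad(z,u\in\CC^\ell).
\end{equation}
If $|\partial F/\partial\Re z_j|\le\Theta w$ for all $j$, then
$$
|\E F(X)-\E F(G)|\ll(1+\Theta T^{-c\epsilon})\,\E w(G)+T^{-1/2}|\nabla F(0)| .
$$
The implied constant depends only on $\ell$ and the constant in \eqref{eq:cov}. On RH, the hypothesis and the term involving $\Theta$ can be omitted.
\end{thm}

For example, let all $\sigma_j$ be equal and let $v=-\log(\epsilon+1/\log T)\to\infty$. The constant weight $w=1/v$ gives
$$
d_2\big(X/\sqrt v,G/\sqrt v\big)\ll v^{-1}+v^{-1/2}T^{-c\epsilon}.
$$
With \eqref{eq:pnt}, this contains every case of \cite[Theorem 1.1]{Bourgade}. The second term is absent for the imaginary parts, and on RH.

\subsection{Counting the zeros}

Let $N(t)$ count the zeros with $0<\gamma\le t$. Away from the ordinates,
\begin{equation}\label{eq:N}
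\pi N(t)=\vartheta(t)+\pi+\Im\log\zeta(\tfrac12+\ii t),\qquad \vartheta'(t)=\tfrac12\log\tfrac t{2\pi}+O(1/t),
\end{equation}
where $\vartheta$ is the Riemann--Siegel function. Write
$$
\Delta(t_1,t_2)=N(t_2)-N(t_1)-\big(\vartheta(t_2)-\vartheta(t_1)\big)/\pi,\qquad \langle u\rangle=1+|u|\log T .
$$
The next statement refines the correlations observed by Coram and Diaconis \cite{CD} and proved in \cite{Bourgade}. It holds at all scales simultaneously.

\begin{cor}\label{cor:zeros}
Let $[a_j,b_j]\subset[0,1]$ for $1\le j\le\ell$, and $\Delta=(\Delta(\tau+a_j,\tau+b_j))_j$. There is a centered Gaussian vector $\mathcal N$ with
$$
\E(\mathcal N_i\mathcal N_j)=\frac1{2\pi^2}\log\frac{\langle b_i-a_j\rangle\langle a_i-b_j\rangle}{\langle a_i-a_j\rangle\langle b_i-b_j\rangle}+O(1)
$$
such that $|\E F(\Delta)-\E F(\mathcal N)|\ll_\ell\|\nabla^2F\|_\infty+T^{-1/2}|\nabla F(0)|$ for all $F\in C^2$. Moreover, uniformly for $0<h\le1$, with $v=\pi^{-2}\log(2+h\log T)$,
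$$
\E\,\Delta(\tau,\tau+h)^{2k}=\frac{(2k)!}{2^kk!}\,v^k+O_k(v^{k-1}).
$$
\end{cor}

The classical unconditional error, from the work of Fujii \cite{Fujii} and Tsang \cite{Tsang}, is $O_k(v^{k-1/2})$. On RH, Selberg \cite{Selberg44} had the exponent $k-1$ for the moments of $\Im\log\zeta(\frac12+\ii t)$. This is the closest precedent we know for the rate $1/\log\log T$. Finer conditional formulas exist for the variance, see \cite{LMQ}.

\subsection{Local limits and large values}

Non-constant weights give access to events of small probability.

\begin{cor}\label{cor:local}
Suppose that the least eigenvalue $\lambda$ of the covariance of $G$ tends to infinity, and let $g$ be the density of $G$. Suppose $1\ll W=o(\sqrt\lambda)$ and $W+\epsilon\log T\to\infty$. Then, uniformly in $z\in\CC^\ell$,
\begin{equation}\label{eq:local}
\PP\big(X\in z+[-W/2,W/2]^{2\ell}\big)=W^{2\ell}\big(g(z)+o(g(0))\big).
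\end{equation}
In the setting of Theorem \ref{thm:rate}, \eqref{eq:local} is false for every fixed $W\notin\pi\ZZ$.
\end{cor}

Delbaen, Kowalski and Nikeghbali \cite{DKN} conjectured a local limit theorem at a fixed scale for one point of the critical line. We do not settle that conjecture. The corollary shows that its analogue for several points is false on the line, and true as soon as $\epsilon\log T\to\infty$.

\begin{cor}\label{cor:tails}
In the setting of Theorem \ref{thm:rate}, let $a\in\RR^{2\ell}$ with $|a|=o(\sqrt{\log\log T})$. Then, with inequalities taken coordinatewise,
$$
\PP(Y_T\ge a)=\PP(Y\ge a)\Big(1+O\Big(\frac{1+|a|}{\sqrt{\log\log T}}\Big)\Big).
$$
\end{cor}

For $\log|\zeta|$ at one point, the asymptotic in this range was conjectured by Radziwi\l\l\ and proved by Hagen and Heap \cite{HH}.

\subsection{Definitions, organization of the paper}

We define $\log\zeta$ by horizontal continuation from $+\infty$. Complex Gaussian vectors are circular, that is, $\E(G_iG_j)=0$. In Sections 2--4, the positive constants $C,\theta,\kappa_1,\kappa_2,\dots$ depend only on $\ell$, and $C$ may change from line to line. The constant $c$ is chosen last, small in terms of these. We put $c'=\sqrt{2\ell}\,c\le1/200$, so that $\log w$ is $c'$-Lipschitz.

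The idea of the proof is as follows. Write $X=P+R$, where $P$ is a sum over primes. The remainder $R$ has size $1$, and the difficulty is the linear term $\nabla F(P)\cdot R$ in Taylor's formula. Up to zeros off the line, $R$ has a primitive in $\tau$ of size $1/\log T$, a fact going back to Littlewood and Selberg \cite{Selberg46}. The derivative of $P$ has size $\log T$. An integration by parts therefore bounds the linear term by second derivatives of $F$.

Section 2 treats the sums over primes. Their splitting into blocks and the use of polynomial majorants are adapted from Harper \cite{Harper} and Arguin, Bourgade and Radziwi\l\l\ \cite{ABR}. Section 3 bounds $R$ while keeping the weight; the principle of localizing $P$ during such estimates is also used in \cite{ABR,HH}. Section 4 proves Theorem \ref{thm:main}, and Section 5 proves the other statements.

\section{Sums over primes.}

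\subsection{The random model.}

Let $(\omega_p)$ be independent and uniform on the unit circle, and extend $\omega$ multiplicatively to positive rationals. We write $\EE$ and $\|\cdot\|_q$ for the expectation and norms in this model. Under $\E$, functions of $\omega$ are evaluated at $\omega_p=p^{-\ii\tau}$.

Let $\hgt(a/b)=ab$ for coprime $a,b$. For a trigonometric polynomial $A=\sum_ra_r\omega_r$, put $\|A\|_*=\sum_r|a_r|\hgt(r)$. This norm is submultiplicative. Since $|\log r|\ge1/\hgt(r)$ for $r\ne1$,
\begin{equation}\label{eq:mean}
|\E A-\EE A|\le2\|A\|_*/T .
\end{equation}

Let $L=\log T$ and $x_k=T^{\theta e^{-k}}$. Let $K=\log L+O(1)$ be the last index with $x_K\ge2$. For $1\le k\le K$, the $k$-th \emph{block} $\mathcal P_k$ is the set of primes in $(x_{k+1},x_k]$. We have $\sum_{p\in\mathcal P_k}1/p\ll1$, with an absolute constant. A \emph{block sum of rank $k$} is a sum
$$
A=\sum_{p\in\mathcal P_k}\sum_{m\ge1}a_{p,m}\,\omega_p^m\,p^{-m/2},\qquad|a_{p,m}|\le1 .
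$$
Its terms with $m\ge2$ contribute $O(1)$, so Khintchine's inequality gives
\begin{equation}\label{eq:subgauss}
\EE|A|^{2q}\le(Cq)^q\qquad(q\ge1).
\end{equation}
Put
$$
P_k(s)=\sum_{p\in\mathcal P_k}\sum_{m\le20k}\frac{\omega_p^m}{mp^{ms}},\qquad P(s)=\sum_{k\le K}P_k(s).
$$
Without an argument, $P_k$ and $P$ denote the vectors of values at $s_1,\dots,s_\ell$. Let $U_k$ be the projection of $P_k$ on the closed ball of radius $k$ centered at $0$, and set
$$
S_k=\sum_{k<i\le K}U_i,\qquad S=S_0,\qquad \m=\EE\,w(S).
$$

\subsection{A weighted transfer principle.}

Call a positive function $\Phi(y_k,\dots,y_K)$ of variables in $\CC^\ell$ \emph{slow} if $\log\Phi$ is $\frac1{100}$-Lipschitz in each variable. Functions of these variables are evaluated at $y_i=U_i$ unless an argument is shown. Let $\kappa_1=1/(100\ell)$.

\begin{prop}\label{prop:transfer}
Let $\Phi(y_k,\dots,y_K)$ be slow.

{\rm(i)} There is a trigonometric polynomial $Q\ge\Phi$, involving only the blocks $k,\dots,K$, with $\|Q\|_*\le T^{1/50}\EE\Phi$ and the following property. If each $u_i\ge0$ depends only on the $i$-th block and $\|u_i-1\|_2\ll e^{-i/8}$, then
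$$
\EE\Big(Q\prod_{i=k}^Ku_i\Big)\ll\EE\Phi .
$$
If the bound on $\|u_j-1\|_2$ is dropped for one index $j$, the same holds with an extra factor $e^{j/50}\|u_j\|_2$.

{\rm(ii)} If $H(y_k,\dots,y_K)$ is $C^1$, with $|H|\le\Phi$ and $|\nabla_{y_i}H|\le\Phi$ everywhere for all $i$, then $|\E H-\EE H|\ll e^{-\kappa_1k}\EE\Phi$.
\end{prop}

To prove it we discretize each block. Take the partition of unity $(\chi_{i,y})$ of $\RR^{2\ell}$ by products of hat functions, indexed by the grid of mesh $e^{-\kappa_1i}$. Keep the $O((ie^{\kappa_1i})^{2\ell})$ points $y$ for which $\chi_{i,y}$ is not identically zero on the ball of radius $i$. Put $f_{i,y}=\chi_{i,y}(U_i)$ and $n_i=\lceil e^{i/2}\rceil$.

\begin{lem}\label{lem:sandwich}
There are trigonometric polynomials $f_{i,y}^-\le f_{i,y}\le f^+_{i,y}$ in the $i$-th block such that, with constants independent of $\theta$,
$$
\sum_y\|f^+_{i,y}-f^-_{i,y}\|_2\ll e^{-i/8},\qquad\sum_y\|f^\pm_{i,y}\|_*\le x_i^{Cin_i}.
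$$
\end{lem}

\begin{proof}
We have $f_{i,y}=f(P_i)$, where $0\le f\le1$ and $f$ is $O(e^{\kappa_1i})$-Lipschitz. Let $n=n_i$ and $r=n^{2/3}$. By Jackson's theorem \cite{NS}, some polynomial $q$ of degree at most $n$ satisfies
$$
|f(z)-q(z)|\le\eta:=Ce^{\kappa_1i}r/n\qquad(|z|\le r).
$$
Thus $q$ is bounded on this ball. Its coefficients have absolute sum at most $C^n$, and Chebyshev's bound on lines through $0$ gives $q(z)\ll(2|z|/r)^n$ for $|z|\ge r$. So $f$ lies everywhere between the two polynomials $q(z)\pm(\eta+C(2|z|/r)^{2n})$. We evaluate them at $P_i$.

By \eqref{eq:subgauss}, their difference has $L^2$ norm $\ll\eta+(Cn/r^2)^n\ll e^{(\kappa_1-1/6)i}$. This gives the first bound, because $(2\ell+1)\kappa_1-1/6<-1/8$. The second follows from $\|P_i(s_j)\|_*\le x_i^{40i}$ and $x_i\ge2$.
\end{proof}

As $\sum in_ie^{-i}<\infty$, we can now fix $\theta\le1/400$ so that $\prod_ix_i^{Cin_i}\le T^{1/100}$.

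\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $\mathbf y=(y_k,\dots,y_K)$ run over the product of the grids. If $\prod_if_{i,y_i}\ne0$, then $\sum_i|U_i-y_i|\ll e^{-\kappa_1k}$. Hence
\begin{equation}\label{eq:discrete}
\Phi\asymp\sum_{\mathbf y}\Phi(\mathbf y)\prod_if_{i,y_i},\qquad
H=\sum_{\mathbf y}H(\mathbf y)\prod_if_{i,y_i}+O(e^{-\kappa_1k}\Phi).
\end{equation}
Take $Q=C\sum_{\mathbf y}\Phi(\mathbf y)\prod_if^+_{i,y_i}$. The bound on $\|Q\|_*$ holds since $\Phi(\mathbf y)\le e^{K^2}\EE\Phi$.

Let $\mathsf p_i(y)=\EE f_{i,y}$ and $\mathsf q_i(y)=\EE(f^+_{i,y}u_i)$. Then $\mathsf p_i$ is a probability measure, and by independence
$$
\EE\Phi\asymp\int\Phi\,\dd(\otimes\mathsf p_i),\qquad\EE\Big(Q\prod u_i\Big)=C\int\Phi\,\dd(\otimes\mathsf q_i).
$$
The measure $\mathsf q_i$ has mass $O(\|u_i\|_2)$, and $\mathsf q_i-\mathsf p_i$ has total variation $O(e^{-i/8}+\|u_i-1\|_2)$. Moving $y_i$ within its grid changes $\Phi$ by a factor $O(e^{i/50})$. So replacing $\mathsf p_i$ by $\mathsf q_i$ multiplies the integral by at most $1+O(e^{i/50-i/8})$, or by $O(e^{j/50}\|u_j\|_2)$ at the exceptional index. This proves (i).

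For (ii), let $A=\sum_{\mathbf y}H(\mathbf y)\prod_if^+_{i,y_i}$. By \eqref{eq:discrete} and telescoping,
$$
|H-A|\le B:=Ce^{-\kappa_1k}Q+\sum_{j\ge k}\sum_{\mathbf y}\Phi(\mathbf y)(f^+_{j,y_j}-f^-_{j,y_j})\prod_{i\ne j}f^+_{i,y_i}.
$$
The same replacement argument bounds the mean of the $j$-th term by $O(e^{j/50-j/8}\EE\Phi)$, so $\EE B\ll e^{-\kappa_1k}\EE\Phi$. Also $\|A\|_*+\|B\|_*\le T^{1/10}\EE\Phi$. By \eqref{eq:mean}, $|\E H-\EE H|\le2\EE B+O(T^{-1/2}\EE\Phi)$, which is enough.
\end{proof}

\begin{lem}\label{lem:moments}
Let $\Phi$ be slow and let $A$ be a block sum of rank $j$. Then $\E\Phi\ll\EE\Phi$. For integers $1\le q\le4e^j$ and for $0\le u\le e^{j/2}$,
$$
\E(\Phi|A|^{2q})\le e^{j/50}(Cq)^q\,\EE\Phi,\qquad\E(\Phi\mathbf 1_{|A|>u})\ll e^{j/50-\kappa_2u^2}\,\EE\Phi .
$$
The same holds with $\EE$ in place of $\E$.
\end{lem}

\begin{proof}
Regard $\Phi$ as a function of $y_1,\dots,y_K$ and bound it by $Q$. For the moments we may discard the prime powers from $A$, and then $\||A|^{2q}\|_*\le x_j^{4q}\le T^{16\theta}$. Apply \eqref{eq:mean}, Proposition \ref{prop:transfer}(i) with $u_j=|A|^{2q}$, and \eqref{eq:subgauss}. The tail bound follows from Markov's inequality, with $q$ a small multiple of $u^2$.
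\end{proof}

\subsection{Lindeberg's method.}

\begin{lem}\label{lem:gauss}
Under \eqref{eq:weight},
$$
\EE w(S_k)\le e^{Cck}\m,\qquad\m\ll\E w(G),\qquad|\EE F(P)-\E F(G)|\ll\E w(G).
$$
\end{lem}

\begin{proof}
We have $w(S)\ge w(S_k)e^{-c'|S-S_k|}$. Independence and Jensen's inequality give the first bound. By \eqref{eq:subgauss}, for every $z$,
$$
\EE w(z+U_i)\le\EE w(z+P_i)+O(e^{-i}w(z))\le(1+O(e^{-i}))\,\EE w(z+P_i).
$$
Hence $\m\ll\EE w(P)$.

Write $P=\sum_{p\le x_1}\xi_p$, where the $\xi_p$ are independent, centered and $O(p^{-1/2})$. Let $\eta_p$ be independent centered Gaussian vectors with the same covariances, and $G'=\sum\eta_p$. If $\|\nabla^3f\|\ll w$, Taylor's formula gives
\begin{equation}\label{eq:lindeberg}
\EE f(z+\xi_p)-\E f(z+\eta_p)\ll p^{-3/2}w(z).
\end{equation}
Also $\EE w(z+\xi_p)\asymp\E w(z+\eta_p)\asymp w(z)$. Let $\varphi$ be a smooth even probability density supported in the ball of radius $1/2$. Apply \eqref{eq:lindeberg} to $f=w*\varphi\asymp w$. It shows that exchanging $\xi_p$ and $\eta_p$ changes the mean of $f$ by a factor $\exp(O(p^{-3/2}))$. So the mean of $w$ is $\asymp\E w(G')$ for all the hybrid sums between $P$ and $G'$. Now apply \eqref{eq:lindeberg} to $f=F*\varphi=F+O(w)$ and sum over $p$. This proves the lemma with $G'$ in place of $G$.

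The covariances of $G$ and $G'$ differ by $O(1)$. So there are independent centered Gaussian vectors $\eta,\eta'$ with bounded covariances such that $G+\eta$ and $G'+\eta'$ have the same law. Adding such a vector changes the mean of $w$ by a bounded factor. By Taylor's formula, it changes the mean of $F$ by at most a constant times the mean of $w$. The lemma follows.
\end{proof}

\section{The remainder in Selberg's approximation.}

Let $\PP_w$ be the measure with density $w(S)/\m$ with respect to the law of $\tau$. We write $\E_w$ and $\|\cdot\|_{q,w}$ for its integral and norms. By Lemma \ref{lem:moments} it has mass $O(1)$, and a block sum of rank $k$ has $\|A\|_{8,w}\ll e^{k/400}$.

The function $\tau\mapsto S$ is Lipschitz, and its derivative satisfies $|S'|\le\sum_k|P_k'|$. The coordinates of $P_k'/\log x_k$ are block sums, so
\begin{equation}\label{eq:derivative}
\|S'\|_{2,w}\ll L .
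\end{equation}
We partition $[T,2T]$ into intervals $\mathcal I$ with lengths in $[1/(2L),1/L]$. On each of them
\begin{equation}\label{eq:sobolev}
\sup_{\mathcal I}w(S)\ll\int_{\mathcal I}(L+|S'|)\,w(S)\,\dd\tau .
\end{equation}

\subsection{A weighted zero density estimate.}

\begin{lem}\label{lem:density}
Let $W\ge4$, $|h|\le3T/5$ and $s_0=\frac12+W/L+\ii h$. Then
$$
\PP_w\big(|\rho-s_0-\ii\tau|\le1/L\text{ for some }\rho\big)\ll e^{-W/200}.
$$
\end{lem}

\begin{proof}
By Littlewood's zero-free region \cite[Theorem 5.17]{Tit}, we may assume $\Re s_0+2/L\le1$.

We use Selberg's twisted second moment, in the form \cite[Lemma 4]{RS}. For $\frac12+\frac1L\le\sigma\le1$ and rational $r>0$,
\begin{multline*}
\E\big(|\zeta(\sigma+\ii\tau)|^2r^{-\ii\tau}\big)=\zeta(2\sigma)\hgt(r)^{-\sigma}\\
+\zeta(2-2\sigma)\hgt(r)^{\sigma-1}\,\E(\tau/2\pi)^{1-2\sigma}+O\big(\hgt(r)T^{-1/3}\big).
\end{multline*}
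(This is trivial if $\hgt(r)>T$.) The first term equals $\EE(|\zeta_\omega(\sigma)|^2\omega_r)$, where $\zeta_\omega(s)=\sum\omega_nn^{-s}$. The numbers $\hgt(r)^{\sigma-1}$ are the Fourier coefficients of a product of Poisson kernels, and $\zeta(2-2\sigma)<0$. So the second term contributes at most $0$ when the twist is a non-negative trigonometric polynomial.

From $\zeta(\sigma+\ii\tau)=\sum_{n\le T}n^{-\sigma-\ii\tau}+O(T^{-1/2})$, the twisted first moment also equals its random analogue, with the same error. Expand the square and cover $[T/4,4T]$ by four dyadic intervals. For $|s-s_0|\le2/L$ and trigonometric polynomials $Q\ge0$ and $M$, we get
\begin{equation}\label{eq:mollified}
\E\big(Q|\zeta(s+\ii\tau)M-1|^2\big)\ll\EE\big(Q|\zeta_\omega(s)M-1|^2\big)+T^{-1/3}\|Q\|_*(1+\|M\|_*)^2 .
\end{equation}

Let $k=\min(K,\lceil W^{1/3}\rceil)$. Let $Q$ be the majorant of $w(S_k)$ given by Proposition \ref{prop:transfer}, with $Q=w(0)$ if $k=K$. Take $M=M_0\prod_{i>k}M_i$, where each factor is a sum $\sum\mu(m)\omega_mm^{-s}$. In $M_0$ we keep the $m\le T^{1/100}$ whose prime factors all exceed $x_{k+1}$. In $M_i$ we keep the products of at most $n_i$ primes of $\mathcal P_i$. Then $\|M\|_*\le T^{1/25}$.

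Splitting the Euler product in the same way gives $\zeta_\omega M=g_0\prod_{i>k}g_i$, with independent factors. The coefficients of $g_0-1$ are bounded by the divisor function and vanish up to $T^{1/100}$. By Rankin's trick, with $\sigma=\Re s$,
$$
\|g_0-1\|_2^2\le T^{-(\sigma-1/2)/100}\prod_{p>x_{k+1}}(1-p^{-\sigma-1/2})^{-4}\ll e^{4k-W/100}.
$$
For $i>k$, Cauchy's estimate bounds $|g_i-1|$ by $2^{-n_i}$ times the mean, over $|z|=2$, of
$$
\prod_{p\in\mathcal P_i}\frac{|1-z\omega_pp^{-s}|}{|1-\omega_pp^{-s}|}.
$$
This product has fourth moment $\prod(1+O(1/p))\ll1$, so $\|g_i-1\|_4\ll2^{-n_i}$. Now write
$$
\zeta_\omega M-1=(g_0-1)\prod_{i>k}g_i+\sum_{j>k}(g_j-1)\prod_{i>j}g_i .
$$
As $g_0$ is independent of $Q$ and the other $g_i$, Proposition \ref{prop:transfer}(i) gives
$$
\frac{\EE(Q|\zeta_\omega M-1|^2)}{\EE w(S_k)}\ll e^{4k-W/100}+\Big(\sum_{k<j\le K}e^{j/100}2^{-n_j}\Big)^2\ll e^{4k-W/100}.
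$$
Since $w(S)\le e^{k^2}w(S_k)$, it follows from \eqref{eq:mollified} and Lemma \ref{lem:gauss} that
$$
\E_w|\zeta(s+\ii\tau)M-1|^2\ll e^{Ck^2-W/100}\ll e^{-W/200}.
$$
On the event in the statement, subharmonicity shows that the mean of $|\zeta(s+\ii\tau)M-1|^2$ over $|s-s_0|\le2/L$ is at least $1/4$. This concludes the proof.
\end{proof}

\subsection{Selberg's formula under the weight.}

For $s=\alpha+\ii h$, put $\nu_\alpha=1+(\alpha-\frac12)L$ and
$$
R(s)=\log\zeta(s+\ii\tau)-P(s),\qquad Z(s)=\sum_{|\gamma-\tau-h|\le1/L}(\beta-\alpha)_+ .
$$

\begin{prop}\label{prop:remainder}
Uniformly for $\alpha\ge\frac12$ and $|h|\le T/2$,
$$
\|R(s)\|_{4,w}\ll\nu_\alpha^{-2},\qquad\|Z(s)\|_{2,w}\ll L^{-1}e^{-\kappa_3\nu_\alpha}.
$$
Moreover $\E_w\,e^{\kappa_3[X-S]}\ll1$.
\end{prop}

We recall what we need from \cite[\S4]{Selberg46}. Let $2\le x\le t^2$, $\delta=4/\log x$ and $z^*=\frac12+\delta+\ii t$. Selberg's weights satisfy $0\le\Lambda_x(n)\le\Lambda(n)$, and $\Lambda_x(n)=\Lambda(n)$ for $n\le x$. Put
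$$
D(z)=\sum_{2\le n<x^3}\frac{\Lambda_x(n)}{n^z\log n}.
$$
Suppose that
\begin{equation}\label{eq:nozero}
\text{no zero has }\beta-\tfrac12>2/\log x\text{ and }|t-\gamma|\le x^{3(\beta-1/2)}/\log x .
\end{equation}
Then Selberg's abscissa $\sigma_{x,t}$ equals $\frac12+\delta$. With $B=|D'(z^*)|+\log t$, his estimates read
\begin{equation}\label{eq:selberg}
\sum_\rho\frac{\delta}{|z^*-\rho|^2}\ll B,\qquad
\Big(\frac{\zeta'}\zeta-D'\Big)(\sigma+\ii t)\ll x^{(1/2-\sigma)/2}B\quad(\sigma\ge\tfrac12+\delta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
Write $t=\tau+h$ and $z=\alpha+\ii t$. For $V\ge2$, let $k_0=\lceil\log V\rceil$ and $x=\max(2,x_{k_0}^{1/3})$, so that $\delta L\ll V$. We define an event $\mathcal G_V$ by three conditions.
\begin{enumerate}
\item[(a)] \eqref{eq:nozero} holds.
\item[(b)] For each $k\ge k_0$, the contribution of the $k$-th block to each of
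$$
P(s_j)\ \ (j\le\ell),\qquad D(z)-P(s),\qquad\frac{D'(z^*)}{\log x_k},\qquad\frac{D(z)-D(z^*)}{\delta\log x_k}
$$
has modulus at most $\max(\sqrt V,k)/\ell$. The last expression is included only if $\alpha\le\frac12+\delta$.
\item[(c)] $|t-\gamma|\ge e^{-V}/L$ for all zeros.
\end{enumerate}

\emph{Bounds on $\mathcal G_V$.} If $k\ge k_0+2$ and $p\in\mathcal P_k$, then $p^2\le x$. So these blocks contribute to $D(z)-P(s)$ only through cubes and higher powers, in total $O(1)$. Summing (b) over $k$, we obtain
\begin{equation}\label{eq:polys}
D'(z^*)\ll L,\qquad D(z)-\sum_{k\ge k_0}P_k(s)\ll\sqrt V,\qquad D(z)-D(z^*)\ll\sqrt V,
\end{equation}
the last for $\alpha\le\frac12+\delta$. (These bounds are trivial if $x=2$.) Thus $B\ll L$ and $\sum_\rho\delta^2/|z^*-\rho|^2\ll V$. By (a) and the symmetry of the zeros, $|t-\gamma|\le2/L$ implies $|z^*-\rho|\le2\delta$. So (a) and (b) alone give
\begin{equation}\label{eq:count}
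\#\{\rho:|t-\gamma|\le2/L\}\ll V .
\end{equation}

We claim that on $\mathcal G_V$
\begin{equation}\label{eq:approx}
[\log\zeta(z)-D(z)]\ll V,\qquad\log\zeta(z)-D(z)\ll V^2x^{(1/2-\alpha)/2}.
\end{equation}
For $\alpha\ge\frac12+\delta$, integrate \eqref{eq:selberg}. For smaller $\alpha$, put $u_\rho=(z-z^*)/(z^*-\rho)$, so that $\sum|u_\rho|^2\ll V$. The Hadamard product gives
$$
\log\zeta(z)=\log\zeta(z^*)+(z-z^*)\frac{\zeta'}\zeta(z^*)+\sum_\rho\big(\log(1+u_\rho)-u_\rho\big)+O(1),
$$
with principal logarithms in the sum. The first two terms are $D(z)+O(V)$, by \eqref{eq:selberg} and \eqref{eq:polys}. The imaginary part of $\log(1+u)-u$ is $O(|u|^2)$, and its real part lies between $-C|u|^2(1+\log_+|1+u|^{-1})$ and $|u|^2/2$. By (c),
$$
|1+u_\rho|^{-1}\le1+\delta/|z-\rho|\le1+\delta Le^V .
$$
So the sum has imaginary part $O(V)$ and real part between $-CV^2$ and $CV$. This proves \eqref{eq:approx}.

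\emph{The measure of the complement.} We show that
\begin{equation}\label{eq:good}
\PP_w(\mathcal G_V^c)\ll e^{-\kappa_4V}.
\end{equation}
Condition (a) is automatic if $x=2$. Otherwise, a zero violating it has $W\le(\beta-\frac12)L<W+1$ for an integer $W\ge2V$. Its possible positions relative to $\tau$ are covered by $O(Ve^{\theta W})$ discs as in Lemma \ref{lem:density}. Since $\theta\le1/400$, (a) fails with measure $O(Ve^{-V/400})$.

The quantities in (b) are block sums, and $\max(V,k^2)\le e^k$. By Lemma \ref{lem:moments}, (b) fails with measure
$$
\ll\sum_k\exp\big(k/50-\kappa_2\max(V,k^2)/\ell^2\big)\ll e^{-\kappa_2V/(2\ell^2)}.
$$
Finally, suppose an interval $\mathcal I$ contains a point where (a) and (b) hold. By \eqref{eq:count}, (c) fails on a subset of $\mathcal I$ of length $O(Ve^{-V}/L)$. By \eqref{eq:sobolev} and \eqref{eq:derivative}, these subsets have total $\PP_w$-measure $O(Ve^{-V})$. This proves \eqref{eq:good}.

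\emph{Conclusion.} By (b), $|P_k-U_k|\le\sqrt V$ for $k\ge k_0$, and $P_k=U_k$ if also $k\ge\sqrt V$. Moreover $\sum_{k<k_0}|U_k|\le k_0^2$. Hence $\sum_{k\ge k_0}P_k-S\ll V$ on $\mathcal G_V$. Intersect the events $\mathcal G_V$ for $s=s_1,\dots,s_\ell$, and use \eqref{eq:polys} and \eqref{eq:approx}. We get $\PP_w([X-S]>CV)\ll e^{-\kappa_4V}$, which gives the exponential moment.

Let $\mathcal V$ be the least $V\in\{2,4,8,\dots\}$ for which $\mathcal G_V$ holds. Then $\PP_w(\mathcal V=V)\ll e^{-\kappa_4V/2}$. By (a) and \eqref{eq:count}, $Z(s)\ll\mathcal V^2/L$, and $Z(s)=0$ unless $\mathcal V\gg\nu_\alpha$. This gives the bound on $Z(s)$.

To bound $R(s)$, note that for each $V$
$$
\|D(z)-P(s)\|_{8,w}\ll Vx^{1/2-\alpha}+\nu_\alpha^{-2}.
$$
Indeed, the terms $p^m>x$ give $x^{1/2-\alpha}$ times a block sum for each $k\le k_0+1$, and $O(x^{1/2-\alpha})$ for all other blocks together. The terms $p^m\le x$ cancel unless $m>20k$, and those that remain total
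$$
\ll2^{-\alpha}\sum_{k\le K}\max(2,x_{k+1})^{-9k}\ll2^{-\alpha}L^{-2}\ll\nu_\alpha^{-2}.
$$
By \eqref{eq:approx}, the Cauchy--Schwarz inequality and $\log x\gg L/V$,
$$
\|R(s)\|_{4,w}\ll\sum_Ve^{-\kappa_4V/16}\big(V^2e^{-(\nu_\alpha-1)/(CV)}+\nu_\alpha^{-2}\big)\ll\nu_\alpha^{-2},
$$
as required.
\end{proof}

\section{The second order comparison.}

\subsection{Integration by parts.}

Put $\nu=1+\epsilon L$. The following proposition isolates the effect of the zeros off the critical line.

\begin{prop}\label{prop:comparison}
Under \eqref{eq:weight},
$$
\E F(X)-\EE F(P)=\mathcal Z+O\big(\nu^{-\kappa_1/4}\m+T^{-1/2}|\nabla F(0)|\big),
$$
where
$$
\mathcal Z=\frac{2\pi}T\sum_{j\le\ell}\ \sum_{T<\gamma-h_j\le2T}(\beta-\sigma_j)_+\,\frac{\partial F}{\partial\Re z_j}(S)\Big|_{\tau=\gamma-h_j}.
$$
\end{prop}

\begin{proof}
Let $R=X-P$ and $\mathcal E=F(X)-F(S)-\nabla F(S)\cdot(X-S)$. We have the identity
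\begin{equation}\label{eq:identity}
F(X)=F(0)+\sum_{k\le K}(H_k+I_k+J_k)+\nabla F(S)\cdot R+\mathcal E,
\end{equation}
with
\begin{align*}
H_k&=F(S_{k-1})-F(S_k)-\nabla F(S_{2k})\cdot U_k,\\
I_k&=\nabla F(S_{2k})\cdot P_k,\\
J_k&=\big(\nabla F(S)-\nabla F(S_{2k})\big)\cdot(P_k-U_k).
\end{align*}
It also holds in the random model, with $X$ replaced by $P$ and $R$ by $0$. We compare the two expectations term by term.

We will integrate by parts in $\tau$, with primitives that are $O(T^{1/10})$ pointwise. Since $|S_k|\le K^2$, we have $|\nabla F(S_k)|\le|\nabla F(0)|+T^{o(1)}\m$. So all boundary terms together are $O(T^{-1/2}(|\nabla F(0)|+\m))$, and we omit them.

\emph{The terms $H_k$.} View $H_k$ as a function of $y_k,\dots,y_K$. Put $y=\sum_{i>2k}y_i$ and $r=\sum_{k\le i\le2k}|y_i|$. By \eqref{eq:weight},
$$
|H_k|\le r^2e^{c'r}w(y),\qquad|\nabla_{y_i}H_k|\le2re^{c'r}w(y).
$$
Both are $O(\Phi)$ for the slow function $\Phi=e^{2c'r}w(y)$. By independence, \eqref{eq:subgauss} and Lemma \ref{lem:gauss}, $\EE\Phi\le e^{Cck}\m$. For small $c$, Proposition \ref{prop:transfer}(ii) gives
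$$
\E H_k-\EE H_k\ll e^{-\kappa_1k/2}\m .
$$
We use this when $e^k>\sqrt\nu$. For smaller $k$, note that the coordinates of $x_{k+1}^{\epsilon}P_k$ are block sums, and that
\begin{equation}\label{eq:damping}
x_{k+1}^{-\epsilon}\ll e^{-\theta\sqrt\nu/3}\qquad(e^k\le\sqrt\nu).
\end{equation}
As $|H_k|\le e^{Ck^2}w(S)|P_k|$, Lemma \ref{lem:moments} bounds both means of $|H_k|$ by $O(e^{Ck^2}x_{k+1}^{-\epsilon}\m)$. Altogether the $H_k$ contribute $O(\nu^{-\kappa_1/4}\m)$.

\emph{The terms $I_k$.} By independence, $\EE I_k=0$. Let $\Pi_k$ be the termwise primitive of $P_k$ in $\tau$. Its coordinates are block sums multiplied by $x_{k+1}^{-\epsilon}/\log x_{k+1}$. Integrate by parts, and apply Lemma \ref{lem:moments} with $\Phi=w(S_{2k})$. Up to boundary terms,
\begin{align*}
|\E I_k|&\le\sum_{i>2k}\E\big(w(S_{2k})\,|P_i'|\,|\Pi_k|\big)\\
&\ll x_{k+1}^{-\epsilon}\,\EE w(S_{2k})\sum_{i>2k}e^{(i+k)/100+k-i}\ll x_{k+1}^{-\epsilon}e^{-k/2}\m .
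\end{align*}
By \eqref{eq:damping}, the sum over $k$ is $O(\nu^{-1/4}\m)$.

\emph{The terms $J_k$ and $\mathcal E$.} By Lemma \ref{lem:moments},
$$
\|P_k-U_k\|_{4,w}\le\|P_k\|_{8,w}\,\PP_w(|P_k|>k)^{1/8}\ll x_{k+1}^{-\epsilon}e^{-\kappa_5k^2}.
$$
Also $|\nabla F(S)-\nabla F(S_{2k})|\le3k^2e^{3c'k^2}w(S)$. For $6c'\le\kappa_5$, \eqref{eq:damping} gives $\sum_k\E|J_k|\ll\m/\nu$. With Proposition \ref{prop:remainder} we get likewise $\|X-S\|_{4,w}\ll1/\nu$. Since $[au]\le[u]$ for $0\le a\le1$, Taylor's formula gives $|\mathcal E|\le w(S)e^{c[X-S]}|X-S|^2$. So, for $2c\le\kappa_3$,
$$
\E|\mathcal E|\le\m\,\big(\E_we^{2c[X-S]}\big)^{1/2}\,\|X-S\|_{4,w}^2\ll\m/\nu .
$$
The same bounds hold in the random model. There the exponential moment follows from Proposition \ref{prop:transfer}(i) with $u_i=e^{[P_i-U_i]}$.

\emph{The term in $R$.} Let
$$
\Psi_j=\ii\int_{\sigma_j}^\infty R(\alpha+\ii h_j)\,\dd\alpha .
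$$
This is $O(T^{1/10})$ pointwise, because $\int_{1/2}^\infty|\log\zeta(\alpha+\ii t)|\dd\alpha\ll\log t$ by \cite[Theorem 9.6(B)]{Tit}. Between ordinates, the derivative of $\Psi_j$ in $\tau$ is $R(s_j)$. When $\tau+h_j$ crosses $\gamma$, the zero $\rho$ increases $\log\zeta$ by $2\pi\ii$ for $\alpha<\beta$. This gives Littlewood's identity
\begin{equation}\label{eq:littlewood}
R(s_j)\,\dd\tau=\dd\Psi_j+2\pi\sum_\rho(\beta-\sigma_j)_+\,\delta_{\gamma-h_j},
\end{equation}
where $\delta_u$ is the Dirac mass at $u$. Hence, up to boundary terms,
$$
\E(\nabla F(S)\cdot R)=\mathcal Z-\E\big(\nabla^2F(S)(S',\Psi)\big).
$$
By Proposition \ref{prop:remainder} and Minkowski's inequality,
$$
\|\Psi_j\|_{2,w}\ll\int_{\sigma_j}^\infty\nu_\alpha^{-2}\,\dd\alpha\le\frac1{L\nu}.
$$
With \eqref{eq:derivative}, the last expectation is at most $\m\|S'\|_{2,w}\|\Psi\|_{2,w}\ll\m/\nu$ in modulus. All terms of \eqref{eq:identity} are now accounted for.
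\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

On RH we have $\mathcal Z=0$. In general, \eqref{eq:sobolev}, \eqref{eq:derivative} and Proposition \ref{prop:remainder} give
\begin{equation}\label{eq:Z}
\mathcal Z\ll\Theta\,\m\sum_j\E_w\big((L+|S'|)Z(s_j)\big)\ll\Theta\,T^{-\kappa_3\epsilon}\,\m .
\end{equation}
The theorem follows from Proposition \ref{prop:comparison} and Lemma \ref{lem:gauss}. \qed

\medskip
We record a form for sets. Every Borel set $B\subset\CC^\ell$ with non-empty boundary satisfies
\begin{equation}\label{eq:sets}
|\PP(X\in B)-\PP(G\in B)|\ll\E w_B(G),\qquad w_B(z)=\sup_{y\in\partial B}e^{-c[y-z]}.
\end{equation}
Indeed, $w_B$ obeys the first condition in \eqref{eq:weight} by subadditivity. Convolve with $\varphi$ the indicators of the inner and outer $\frac12$-neighborhoods of $B$. This gives $F^-\le\mathbf 1_B\le F^+$, where $F^+-F^-$, $\nabla F^\pm$ and $\nabla^2F^\pm$ are $O(w_B)$. Apply Theorem \ref{thm:main} with $\Theta=1$. Its last term is absorbed, since $w_B(0)\le e^{c'\E|G|}\E w_B(G)$ by Jensen's inequality. Note that $w_B(z)\ll\exp(-c\sqrt{\dist(z,\partial B)})$.

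\section{Exact rates and consequences.}

\subsection{Proof of Theorem \ref{thm:rate}: upper bounds.}

Let $v=\log\log T$. By \eqref{eq:pnt}, $G=\sqrt v\,Y$ satisfies \eqref{eq:cov}. The vector $Y$ is non-degenerate. Indeed, let $c^*=\max c_{i,j}<1$. The matrix with diagonal $c^*$ and other entries $c_{i,j}$ is positive semi-definite, being the limit of $v^{-1}\sum_{p\le T}p^{-s_i-\overline{s_j}}$ with $\sigma_j=\frac12+\frac12L^{-c^*}$.

For $d_2$, apply Proposition \ref{prop:comparison} and Lemma \ref{lem:gauss} with $F=f(\cdot/\sqrt v)$ and $w=1/v$. We have $\mathcal Z\ll(m_T+L/T)/\sqrt v$, and $\mathcal Z=0$ if $f$ depends only on the imaginary parts.

For $d_1$, the convolution of $f(\cdot/\sqrt v)$ with $\varphi$ changes it by $O(v^{-1/2})$. Theorem \ref{thm:main} then applies with $w=Cv^{-1/2}$ and $\Theta=1$.

For $d_{\rm c}$, use \eqref{eq:sets} and the standard bound $\PP(\dist(G,\partial B)\le r)\ll r/\sqrt v$, valid uniformly for convex $B$.

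\subsection{Proof of Theorem \ref{thm:rate}: lower bounds.}

The obstruction is that $N(t)$ is an integer. Let $\Xi=\Im(X_2-X_1)$, $\Xi'=\Im(G_2-G_1)$ and $h=h_2-h_1$. By \eqref{eq:N}, $e^{2\ii\Xi}=(\tau/2\pi)^{-\ii h}+O(1/T)$. Hence
\begin{equation}\label{eq:lattice}
|\E e^{2\ii\Xi}|=\frac{|2^{1-\ii h}-1|}{|1-\ii h|}+O(1/T)\gg1,\qquad\text{whereas}\qquad\E e^{2\ii\Xi'}\to0 .
\end{equation}
The real and imaginary parts of $y\mapsto(8v)^{-1}\exp(2\ii\sqrt v\,\Im(y_2-y_1))$ are test functions for $d_2$. So both $d_2$ distances are $\gg1/v$. Multiplying these functions by $\sqrt v$ gives $d_1\gg1/\sqrt v$.

For $d_{\rm c}$, multiply $e^{2\ii u}$ by a trapezoid equal to $1$ for $|u|\le A\sqrt v$ and to $0$ for $|u|\ge2A\sqrt v$. The variables $\Xi/\sqrt v$ and $\Xi'/\sqrt v$ are tight. So for a large fixed $A$, the means of this function at $\Xi$ and $\Xi'$ still differ by $\gg1$. Its total variation is $O(\sqrt v)$, so the two distribution functions differ somewhere by $\gg1/\sqrt v$. Half-spaces are convex, and the bound follows.

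Integrating \eqref{eq:littlewood} and using \eqref{eq:mean} gives $\E\Re X_1=2\pi m_T+O(T^{-1/2})$. The test function $\Re y_1$ therefore supplies the term $m_T/\sqrt v$.

Finally, replace $Y$ by Gaussian vectors depending on $T$. Along any sequence where the distance considered tends to $0$, their imaginary parts converge in law to $\Im Y$. The means and covariances of these imaginary parts then converge, so \eqref{eq:lattice} and the tightness still hold. \qed

\subsection{Proof of Corollary \ref{cor:zeros}.}

Apply Theorem \ref{thm:main} at the $2\ell$ endpoints, with $\Theta=0$ and $w$ constant. The covariance comes from \eqref{eq:N} and \eqref{eq:pnt}. For the moments, take
$$
F(z)=\big(\Im(z_2-z_1)/\pi\big)^{2k},\qquad w(z)=C_k\big(2k/c+|\Im(z_2-z_1)|\big)^{2k-2}.
$$
Then \eqref{eq:weight} holds, and $\E w(G)\ll_kv^{k-1}$ with $v$ as in the corollary. \qed

\subsection{Proof of Corollary \ref{cor:local}.}

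Passing to subsequences, we may assume that $W$ has a limit in $(0,\infty]$. Note that $|\nabla g|\ll g(0)/\sqrt\lambda$. If $W\to\infty$, apply \eqref{eq:sets} to the cube $B$. The error is at most a constant times $g(0)\int w_B\ll g(0)W^{2\ell-1}$, and \eqref{eq:local} follows.

Otherwise $\nu\to\infty$. By approximation of the cube from inside and outside, it suffices to prove
$$
\E f(X-z)=g(z)\int f+o(g(0))
$$
for each fixed $f\in C_c^\infty$. Take $w(y)=C_fe^{-c[z-y]}$, so that $\E w(G)\ll g(0)$. By Proposition \ref{prop:comparison} and \eqref{eq:Z}, replacing $X$ by $P$ costs $o(g(0))$. Fix $p_0$. By \eqref{eq:lindeberg} and the bound on the hybrid sums, replacing $\xi_p$ by $\eta_p$ for all $p>p_0$ costs $O(p_0^{-1/2}g(0))$. The covariance of $\sum_{p>p_0}\eta_p$ differs from that of $G$ by $O_{p_0}(1)$. Since $\lambda\to\infty$, its density is $g+o(g(0))$ uniformly. This remains true after adding the bounded independent vector $\sum_{p\le p_0}\xi_p$. Let $T\to\infty$ and then $p_0\to\infty$.

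Now suppose that \eqref{eq:local} holds for a fixed $W$ in the setting of Theorem \ref{thm:rate}. Let $\mathcal U$ be independent of $\tau$ and uniform on $[-W/2,W/2]^{2\ell}$. Then $X+\mathcal U$ has density $g+o(g(0))$. By Scheff\'e's lemma, applied after scaling by $\sqrt v$, its total variation distance to $G$ tends to $0$. Hence $(\sin W/W)^2\,\E e^{2\ii\Xi}\to0$, and \eqref{eq:lattice} forces $W\in\pi\ZZ$. \qed

\subsection{Proof of Corollary \ref{cor:tails}.}

Let $G=\sqrt v\,Y$ with $v=\log\log T$. For $z\in\RR^{2\ell}$ put $r(z)=\max_i(\sqrt v\,a_i-z_i)$, and let $B=\{r\le0\}$. If $y\in\partial B$, then $r(z)$ lies between the least and the greatest coordinate of $y-z$. So $w_B(z)\le e^{-c[r(z)]}$.

By Pr\'ekopa's theorem, $\psi(u)=\PP(r(G)\le u)$ is log-concave. Let $b=(1+|a|)\sqrt v$. Since $Y$ is non-degenerate, $-\log\psi(-2b)\ll b^2/v$. By concavity, $\psi'/\psi\le\eta:=Cb/v$ on $[-b,\infty)$, and $\eta=o(1)$. Therefore
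$$
\E w_B(G)\le\psi(0)\Big(\eta\int_{-b}^\infty e^{\eta u_+-c[u]}\,\dd u+e^{-c\sqrt b}\Big)\ll\eta\,\psi(0).
$$
The corollary follows from \eqref{eq:sets}. \qed

\begin{thebibliography}{99}

\bibitem{ABR} L.-P. Arguin, P. Bourgade, M. Radziwi\l\l, The Fyodorov--Hiary--Keating conjecture. I, arXiv:2007.00988.

\bibitem{Bourgade} P. Bourgade, Mesoscopic fluctuations of the zeta zeros, Probab. Theory Related Fields 148 (2010), 479--500.

\bibitem{CD} M. Coram, P. Diaconis, New tests of the correspondence between unitary eigenvalues and the zeros of Riemann's zeta function, J. Phys. A 36 (2003), 2883--2906.

\bibitem{DKN} F. Delbaen, E. Kowalski, A. Nikeghbali, Mod-$\phi$ convergence, arXiv:1107.5657.

\bibitem{Fujii} A. Fujii, On the zeros of Dirichlet $L$-functions. I, Trans. Amer. Math. Soc. 196 (1974), 225--235.

\bibitem{HH} M. V. Hagen, W. Heap, Asymptotics in Selberg's central limit theorem, arXiv:2612.30998.

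\bibitem{Harper} A. J. Harper, Sharp conditional bounds for moments of the Riemann zeta function, arXiv:1305.4618.

\bibitem{HW} P.-H. Hsu, P.-J. Wong, On rates of convergence in central limit theorems of Selberg and Bourgade, arXiv:2601.02781.

\bibitem{Jiang} E. Jiang et al., From solvers to research: large language model-driven formal mathematics at the research frontier, arXiv:2607.07779.

\bibitem{LMQ} M. M. Lugar, M. B. Milinovich, E. Quesada-Herrera, On the number variance of zeta zeros and a conjecture of Berry, arXiv:2211.14918.

\bibitem{NS} D. J. Newman, H. S. Shapiro, Jackson's theorem in higher dimensions, in On Approximation Theory, Birkh\"auser, Basel, 1964, 208--219.

\bibitem{RS} M. Radziwi\l\l, K. Soundararajan, Selberg's central limit theorem for $\log|\zeta(\frac12+it)|$, Enseign. Math. 63 (2017), 1--19.

\bibitem{Roberts} A. Roberts, The multivariate rate of convergence for Selberg's central limit theorem, arXiv:2212.01411.

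\bibitem{RobertsRH} A. Roberts, The rate of convergence for Selberg's central limit theorem under the Riemann hypothesis, as reported in \cite{HW}.

\bibitem{Selberg44} A. Selberg, On the remainder in the formula for $N(T)$, the number of zeros of $\zeta(s)$ in the strip $0<t<T$, Avh. Norske Vid. Akad. Oslo I (1944), no. 1.

\bibitem{Selberg46} A. Selberg, Contributions to the theory of the Riemann zeta-function, Arch. Math. Naturvid. 48 (1946), no. 5, 89--155.

\bibitem{Tit} E. C. Titchmarsh, The Theory of the Riemann Zeta-Function, second edition, Oxford University Press, 1986.

\bibitem{Tsang} K.-M. Tsang, The distribution of the values of the Riemann zeta-function, Ph.D. thesis, Princeton University, 1984.

\end{thebibliography}
\end{document}
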